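\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}

\title[Attractor of the two-dimensional MHD system]
{Sharp dimension estimates for the attractor of the two-dimensional MHD system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the largest dimension of the global attractor of the
magnetohydrodynamic system on $\T^2$ is of the order of the Grashof number $G$.
This order is attained for purely mechanical forcing in a weak uniform magnetic
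field, for every magnetic Prandtl number. In particular, the
Constantin--Foias--Temam estimate $G^{2/3}(1+\log G)^{1/3}$ for the periodic
Navier--Stokes system does not extend to conducting fluids.
\end{abstract}

\subjclass[2020]{35B41, 76W05, 35P20, 37L30.}
\keywords{Magnetohydrodynamics, attractors, instability index,
Lieb--Thirring inequalities, Hill's equation}

\maketitle

\section{Introduction}\label{sec1}

The magnetohydrodynamic (MHD) system on $\T^2=\R^2/(2\pi\Z)^2$
\begin{equation}\label{MHD}
\begin{cases}
\partial_tu+u\cdot\nabla u-B\cdot\nabla B+\nabla p=\nu\Delta u+f,\\
\partial_tB+u\cdot\nabla B-B\cdot\nabla u=\eta\Delta B+g,\\
\dv u=\dv B=0
\end{cases}
\end{equation}
describes a conducting fluid with velocity $u$, magnetic field $B$, viscosity
$\nu>0$ and resistivity $\eta>0$. Let $H$ be the space of divergence free fields
in $L_2(\T^2)$ with mean value zero, let $P$ be the orthogonal projection onto
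$H$, and let $\|\cdot\|$ be the $L_2$ norm. For $f,g\in H$ the mean values of $u$
and $B$ are conserved. We take the first to be zero and denote the second, the
imposed uniform field, by $B_0$. Then \eqref{MHD} has a compact global attractor
$\mathscr A$ in the phase space $\{(u,B-B_0)\in H\times H\}$, see \cite{ST},
\cite{T}. Rescaling $u$, $B$ and $t$ we assume throughout that $\min(\nu,\eta)=1$.
The Grashof number is then
$$
G=\bigl(\|f\|^2+\|g\|^2\bigr)^{1/2}.
$$

The finite dimensionality of the dynamics was proved by Sermange and Temam
\cite{ST}. The energy balance and the Lieb--Thirring inequality give
(see \cite[Ch.~VI]{T})
\begin{equation}\label{upper}
\dim_F\mathscr A\le CG,
\end{equation}
where $\dim_F$ and, below, $\dim_H$ are the fractal and Hausdorff dimensions.
For other upper bounds on the number of degrees of freedom in MHD see
\cite{PA}, \cite{TY}.

If $g=0$ and $B_0=0$, then $B$ decays by Zeldovich's theorem \cite{Z}, and
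$\mathscr A$ is the attractor of the Navier--Stokes system. In this case
\eqref{upper} is far from optimal. Constantin, Foias and Temam \cite{CFT} showed
that for large $G$
\begin{equation}\label{CFT}
\dim_F\mathscr A\le CG^{2/3}(1+\log G)^{1/3},
\end{equation}
and Liu \cite{Liu} found forces for which
\begin{equation}\label{Liu}
\dim_H\mathscr A\ge cG^{2/3}.
\end{equation}
A different proof of \eqref{Liu}, which also covers bounded domains, was given in
\cite{KISZ}. Both constructions use forces whose length scale shrinks as $G$
grows. They saturate the linear bound when the force is measured in $H^{-1}$,
but not for the usual Grashof number.

Estimate \eqref{CFT} rests on the enstrophy balance, which the Lorentz force
destroys. For the full system \eqref{MHD} this leaves a gap between the exponents
$2/3$ and $1$. As far as we know, neither \eqref{upper} nor the lower bound
\eqref{Liu} inherited from the Navier--Stokes system has been improved.

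In this work we close the gap. We prove in Section~\ref{sec4} that for all
large $G$ there are $B_0\in\R^2$ and a smooth force $f$ such that
\begin{equation}\label{main}
g=0,\quad \|f\|\le G,\quad |B_0|\le CG^{1/2},\qquad
cG\le\dim_H\mathscr A\le\dim_F\mathscr A\le\frac{4\sqrt6}{\pi}\,G,
\end{equation}
where $c,C>0$ depend only on $\nu/\eta$. The velocity of the underlying
stationary solution is of order $G$, so that its magnetic energy is only a
fraction $O(G^{-1})$ of its kinetic energy. The same order of the dimension is
obtained for $B_0=0$ and forces $f=Gf_0$, $g=G^{1/2}g_0$ with fixed smooth
$f_0$, $g_0$.

The new assertion in \eqref{main} is the lower bound. It is proved in three steps.
\begin{itemize}
\item[1)] We construct a stationary Euler flow on $\T^2$ with a band of wavy
streamlines that all have the same period (Theorem~\ref{Th:Euler}). We combine the
bifurcation of cat's eyes from a shear flow (see, for instance, \cite{LZ}) with the
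observation that area preserving deformations of streamlines do not change their
periods \cite{CDG}, \cite{DE}.
\item[2)] We show that the magnetic field induced by this flow from a uniform one,
and its Lorentz force, are bounded uniformly in the magnetic Reynolds number,
in spite of the current sheets on the separatrices (Theorem~\ref{Th:field}). Such
layers were studied in the theory of effective diffusion in \cite{CS}, \cite{FP},
\cite{NPR}. We need pointwise bounds near the saddles without logarithmic losses.
\item[3)] We show that parametric resonance of short Alfv\'en waves in the band
produces at least $cG$ unstable eigenvalues (Theorem~\ref{Th:index}). For linear
velocity fields in $\R^3$ resonances of this kind were found in \cite{RMBM},
\cite{LeZw}, and short wave methods for ideal MHD were developed in \cite{VF}.
We pass from growing waves to eigenvalues by means of the trace of the semigroup,
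in the spirit of the lower bounds for scattering poles in \cite{SZ}.
\end{itemize}

\section{Stationary solutions on $\T^2$}\label{sec2}

We write $\nabla^\perp=(\partial_2,-\partial_1)$. For $v=\nabla^\perp\psi$ we
denote by $X_t$ the area preserving flow of $v$.

\subsection*{The velocity field}

\begin{theorem}\label{Th:Euler}
There is a Morse function $\psi\in C^\infty(\T^2)$ such that $v=\nabla^\perp\psi$
satisfies $P(v\cdot\nabla v)=0$ and has the following properties.
\begin{itemize}
\item[(i)] The separatrices divide $\T^2$ into finitely many discs \emph{(eyes)},
filled with closed streamlines around a centre, and two annuli \emph{(channels)},
filled with streamlines that are graphs over the $x_1$-circle.
\item[(ii)] Each channel compactly contains an open band of streamlines on which
$X_{2\pi}=\mathrm{id}$. If $\Sigma$ is the union of the two bands, then for each
$t>0$ almost every fixed point of $X_t$ lies in $\Sigma$ or in an eye.
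\item[(iii)] Every streamline in $\Sigma$ contains a point at which
$\nabla v+\nabla v^T\ne0$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{The shear flow.} Fix a smooth odd function $W$, concave on $[0,\infty)$,
with $W(t)=\sin t$ for $|t|\le1$, $W'>0$ on $(-2,2)$, and $W(t)=1$ for $t\ge2$.
For large $\lambda$ we set
$$
U(s)=W(\lambda s)\ \ \text{for }|s|\le\pi/2,\qquad U(s+\pi)=-U(s),\qquad
\Psi(s)=\int_0^sU.
$$
Then $U=\pm1$ on $\pm I$, where $I=(2/\lambda,\pi-2/\lambda)$. The function $\Psi$
is even, $2\pi$-periodic and increasing on $(0,\pi)$, so that $\Psi''=F(\Psi)$.
Here $F$ is affine near $\Psi(0)$ and $\Psi(\pi)$, and so it extends to a smooth
function on $\R$ depending smoothly on $\lambda$. We put
$$
Q=F'(\Psi)=U''/U,\qquad L=\Delta-Q(x_2).
$$

We need two facts on the Neumann problem for $-d^2/ds^2+Q$ on $(0,\pi)$. Its
eigenfunctions are even or odd about $\pi/2$.

First, zero is not an eigenvalue for large $\lambda$. Indeed, let $Z''=(W''/W)Z$,
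$Z(0)=1$, $Z'(0)=0$. Since $ZW'-Z'W=1$, we have $Z'=-1$ on $[2,\infty)$. Hence
neither $Z$ nor $Z'$ vanishes at $\lambda\pi/2$ when $\lambda$ is large.

Secondly, the lowest eigenvalue is $\lambda^2e(\lambda\pi/2)$, where $e(l)$ is the
lowest Neumann eigenvalue of $-d^2/dt^2+W''/W$ on $(0,l)$. The potential is
nonpositive, nonzero and supported in $[0,2]$, so that $-C\le e(l)\le-c<0$ for
large $l$. On $[2,l]$ the normalized eigenfunction $y_l$ is a multiple of
$\cosh(|e|^{1/2}(l-t))$. Therefore $e'(l)=|e(l)|\,y_l(l)^2$ is exponentially
small, and $\lambda^2e(\lambda\pi/2)$ tends to $-\infty$ with negative derivative.
We fix a large integer $k$ and the point $\lambda_0$ at which this eigenvalue
equals $-k^2$. Let $\varphi>0$ be the corresponding eigenfunction, extended evenly.

We restrict ourselves to functions that are even in both variables and
$2\pi/k$-periodic in the first. For $\lambda=\lambda_0$ the kernel of $L$ is then
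spanned by $\varphi(x_2)\cos kx_1$, and this eigenvalue of $L$ crosses zero with
nonzero speed as $\lambda$ varies.

\emph{The bifurcation.} Let $\chi_0(s)$, $\chi(s)$ be smooth even periodic
cut-off functions such that $\chi_0=1$ near the closure of $\pm I$, $\chi=1$ near
the support of $\chi_0$, and $\chi=0$ near $0$ and $\pi$. For a small
$w\in C^{2,1/2}$ we define a diffeomorphism $\Phi$ of $\T^2$ and a function $\psi$ by
$$
\Phi(x_1,s)=\Bigl(x_1,\ s-\frac{\chi(s)w(x_1,s)}{U(s)}\Bigr),\qquad
\psi\circ\Phi=\Psi(s)+(1-\chi(s))w(x_1,s).
$$
The map $\mathcal N(w,\lambda)=(\Delta\psi-F(\psi))\circ\Phi\in C^{0,1/2}$ is
smooth and vanishes at $w=0$. Its derivative in $w$ there is $L$, since
$\psi=\Psi+w$ to first order. Denoting by $\bar z(s)$ the mean of $z$ in $x_1$,
we consider the equation
\begin{equation}\label{bif}
\mathcal N(w,\lambda)+L(\chi_0\bar z)=0,\qquad w=z-\chi_0\bar z.
\end{equation}
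It respects the above symmetries and its linearization at $z=0$ is $Lz=0$. The
theorem on bifurcation from a simple eigenvalue \cite{CR} gives solutions
$z=\sigma\varphi\cos kx_1+o(\sigma)$, $\lambda=\lambda_0+o(1)$, as $\sigma\to0$. Hence
\begin{equation}\label{psi}
\psi=\Psi(x_2)+\sigma\varphi(x_2)\cos kx_1+o(\sigma)\quad\text{in }C^2,
\end{equation}
where $\Psi$ corresponds to $\lambda=\lambda(\sigma)$. We fix a small $\sigma>0$.

Equation \eqref{bif} has the form
$\Delta z-z+\sum c_{ij}\partial_i\partial_j(z-\chi_0\bar z)=r$, where $c_{ij}$ and
$r$ involve at most first derivatives of $z$ and $\bar z$, and the $c_{ij}$ are
small. The operator on the left is invertible from $C^{2,1/2}(\T^2)$ to
$C^{0,1/2}(\T^2)$, and taking difference quotients repeatedly we see that
$z\in C^\infty$.

For $s$ outside the support of $\chi_0$ we have $\Delta\psi=F(\psi)$. Where
$\chi=1$, both $\psi\circ\Phi$ and $(\Delta\psi)\circ\Phi$ depend on $s$ alone.
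Thus $v\cdot\nabla\Delta\psi=0$ everywhere, that is, $P(v\cdot\nabla v)=0$.

\emph{The streamlines.} By \eqref{psi} and evenness, $\partial_2\psi$ vanishes
only on the lines $x_2=0,\pi$. The critical points are the points of these lines
with $x_1\in(\pi/k)\Z$, and they are nondegenerate. This gives (i). The channels
are the components of $\{\max\psi(\cdot,0)<\psi<\min\psi(\cdot,\pi)\}$.

By symmetry it suffices to consider the channel in $0<x_2<\pi$. The period of the
streamline $\psi=c$ and its derivative are
$$
T(c)=\int_0^{2\pi}\frac{dx_1}{\partial_2\psi},\qquad
T'(c)=-\int_0^{2\pi}\frac{\partial_2^2\psi}{(\partial_2\psi)^3}\,dx_1.
$$
On the interval where $\chi_0=1$ the streamlines are the graphs of $Y=s-w/U$, and
$\bar w=0$. Since $\partial_2\psi=U/\partial_sY$, we find that $T=2\pi/U(s)$. This
equals $2\pi$ for $s\in I$ and is strictly monotone on either side of $I$. Each of
the remaining streamlines stays at a fixed distance from the strip $x_2\in I$.
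There $|U'|\ge c>0$, so that $\partial_2^2\psi\ne0$ by \eqref{psi}, and $T'\ne0$.
This proves (ii), with $\Sigma$ the image of $\{s\in\pm I\}$ under $\Phi$.
Finally, on $\Sigma$
$$
\partial_1v_2+\partial_2v_1=(\partial_2^2-\partial_1^2)\psi
=2\sigma k^2\varphi\cos kx_1+o(\sigma),
$$
which gives (iii) at $x_1=0$.
\end{proof}

The field $v$ is fixed from now on.

\subsection*{The magnetic field}
For small $h>0$ let $a=a_h$ be the solution of
\begin{equation}\label{cell}
v\cdot\nabla a=h^2\Delta a,\qquad a-x_2\ \text{ periodic with mean value zero}.
\end{equation}
It exists and is unique by the Fredholm alternative, since $v_2$ has mean value
zero. The periodic field $b=b_h=\nabla^\perp a$ has mean value $(1,0)$ and satisfies
\begin{equation}\label{ind}
v\cdot\nabla b-b\cdot\nabla v=h^2\Delta b.
\end{equation}
We call a bounded function $\theta$ on $\T^2$ \emph{admissible} if it vanishes in
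the eyes, is a smooth function of $\psi$ in each channel, and is not identically
zero on $\Sigma$.

\begin{theorem}\label{Th:field}
There is an admissible $\theta$ such that as $h\to0$
\begin{equation}\label{hyp}
b_h\to\theta v\ \text{ in }L_2,\qquad
h^j\|\nabla^jb_h\|_{L_\infty}\le C_j,\quad j=0,1,\dots.
\end{equation}
Furthermore,
\begin{equation}\label{Lorentz}
\|b_h\cdot\nabla b_h\|\le C.
\end{equation}
\end{theorem}

\begin{proof}
\emph{The limit.} Let $\mathcal I$ be the affine space of functions $a_*$ with
$a_*-x_2\in H^1(\T^2)$ and $v\cdot\nabla a_*=0$. It is not empty: we can take a
function of $\psi$ that increases by $2\pi$ across one channel and is locally
constant elsewhere. Testing \eqref{cell} with $a-a_*$ we obtain
$(\nabla a,\nabla(a-a_*))=0$, so that
\begin{equation}\label{energy}
\|\nabla a\|\le\|\nabla a_*\|\quad\text{for all }a_*\in\mathcal I.
\end{equation}
Every weak limit $a_0$ of $a_h$ belongs to $\mathcal I$. By \eqref{energy} it is
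the minimizer of the Dirichlet integral in $\mathcal I$, which is unique up to a
constant, and the convergence is strong. The minimizer is constant in each eye.
In each channel $a_0=A(\psi)$, and the Euler--Lagrange equation says that
$\Gamma A'$ is constant, where $\Gamma(c)=\oint_{\psi=c}|v|\,dl$ is smooth and
bounded away from zero. At least one of the two constants is nonzero, since
$\nabla^\perp a_0$ has mean value $(1,0)$. Thus $\theta=A'(\psi)$ is admissible.

\emph{Two auxiliary estimates.} We regard $a$ as a function on the cylinder
$(\R/2\pi\Z)\times\R$. Multiplying \eqref{cell} by $\zeta(a)$, where
$\zeta\in C_0^\infty(\R)$, and using $\int v_2\,dx_1=0$, we get
$\int\zeta'(a)|\nabla a|^2dx=0$. Hence the image of the measure $|\nabla a|^2dx$
under $a$ is a multiple of the Lebesgue measure. By periodicity the multiple is
$\|\nabla a\|^2/(2\pi)$, and \eqref{energy} gives for every measurable subset $E$
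of the cylinder
\begin{equation}\label{flux}
\int_E|\nabla a|^2dx\le C\osc_Ea.
\end{equation}

Next, for a point $x$ the function $\tilde a(t,y)=a(X_tx+hy)$ satisfies
$$
\partial_t\tilde a+h^{-1}\bigl(v(X_tx+hy)-v(X_tx)\bigr)\cdot\nabla_y\tilde a
=\Delta_y\tilde a,\qquad -1\le t\le0,\ |y|\le1.
$$
The coefficients are bounded with all derivatives, uniformly in $x$ and $h$. Let
$\mathcal T(x)$ be the tube $\{X_tx+hy:-1\le t\le0,\ |y|\le1\}$. The interior
parabolic estimates for $\tilde a$ and for $\nabla_y\tilde a$ give
\begin{align}
h^j|\nabla^{j+1}a(x)|&\le C_jh^{-1}\osc_{\mathcal T(x)}a,\label{loc1}\\
h^j|\nabla^{j+1}a(x)|&\le C_j\biggl(\int_{-1}^0\int_{|y|\le1}
|\nabla a(X_tx+hy)|^2dy\,dt\biggr)^{1/2}.\label{loc2}
\end{align}
By \eqref{loc2}, to prove \eqref{hyp} it suffices to bound
$K:=\|\nabla a\|_{L_\infty}\ge1$. We also see from \eqref{loc2} and \eqref{cell} that
\begin{equation}\label{tang}
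|v\cdot\nabla a(x)|\le Ch\sup_{\mathcal T(x)}|\nabla a|\le ChK,
\qquad\osc_{\mathcal T(x)}a\le ChK.
\end{equation}

\emph{Regular points.} Let $x$ be at distance at least $\delta$ from the critical
points. The speed of $X_tx$, $-1\le t\le0$, is bounded below. Therefore this
trajectory spends time at most $C_\delta h$ in any disc of radius $h$. By
\eqref{loc2}, \eqref{flux} and \eqref{tang},
\begin{equation}\label{reg}
|\nabla a(x)|^2\le C_\delta h^{-1}\int_{\mathcal T(x)}|\nabla a|^2\le C_\delta K.
\end{equation}

\emph{Centres.} Let $D''\Subset D'\Subset D$ be fixed discs bounded by streamlines
around a centre. We integrate the square of \eqref{loc2}, $j=1$, over an invariant
disc between $D'$ and $D$. Since $X_t$ preserves area, the $L_2$ norm of
$v\cdot\nabla a=h^2\Delta a$ over that disc is at most $Ch\|\nabla a\|_{L_2(D)}$.
By the coarea formula the same quantity bounds the oscillation of $a$ on some
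streamline enclosing $D'$. The maximum principle gives
$$
\osc_{D'}a\le Ch\|\nabla a\|_{L_2(D)}\le Ch.
$$
Now $\|\nabla a\|_{L_2(D')}\le Ch^{1/2}$ by \eqref{flux}, and repeating the
argument we get $\osc_{D''}a\le Ch^{3/2}$. By \eqref{loc1}, in a fixed
neighbourhood of the centre
\begin{equation}\label{centre}
h^j|\nabla^{j+1}a|\le C_jh^{1/2}.
\end{equation}

\emph{Saddles.} In Morse coordinates $(z_1,z_2)$ at a saddle, $v\cdot\nabla$ is a
smooth positive multiple of $z_1\partial_1-z_2\partial_2$. In the rest of the
proof $\partial_i=\partial/\partial z_i$. Equation \eqref{cell} becomes
$$
z_1\partial_1a-z_2\partial_2a=h^2\mathcal Ea,
$$
where $\mathcal E$ is a fixed elliptic operator without zero order term.
Differentiating it in $z_1$ and using \eqref{loc2} we find that
$$
|\mathcal P\partial_1a|\le ChK,\qquad
\mathcal P:=z_1\partial_1-z_2\partial_2+1-h^2\mathcal E.
$$
Let $\Pi_\delta=\{|z_1|,|z_2|\le\delta\}$, where $\delta$ is small. Constants
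without a subscript do not depend on $\delta$. On $\partial\Pi_\delta$ we have
$|\nabla a|\le C_\delta K^{1/2}$ and $|v\cdot\nabla a|\le C_\delta hK^{1/2}$ by
\eqref{reg} and \eqref{tang}. It follows that
$|\partial_1a|\le C_\delta K^{1/2}(|z_2|+h)$ on all four sides. The function
$\Theta=(z_2^2+h^2)^{1/2}+C'h$ satisfies $\mathcal P\Theta\ge C'h-Ch\ge0$ if $C'$
is large, and $\mathcal P1=1$. By the maximum principle
\begin{equation}\label{d1}
|\partial_1a|\le ChK+C_\delta K^{1/2}(|z_2|+h)\quad\text{in }\Pi_\delta,
\end{equation}
while by \eqref{tang}
\begin{equation}\label{d2}
|z_2\partial_2a|\le|z_1\partial_1a|+ChK.
\end{equation}

Let $N\ge1$ be fixed and let $z\in\Pi_{\delta/2}$. If $|z_2|\ge Nh$, these two
inequalities give $|\nabla a(z)|\le C(h+N^{-1})K+C_\delta K^{1/2}$. If
$|z_2|\le Nh$, then $\mathcal T(z)$ lies in the strip
$\Pi_\delta\cap\{|z_2|\le CNh\}$. We integrate \eqref{d1} in $z_1$ from the side
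$z_1=\delta$, where \eqref{reg} applies. The oscillation of $a$ in the strip is
therefore at most $h(C\delta K+C_{\delta,N}K^{1/2})$, and \eqref{loc1} gives
$|\nabla a(z)|\le C\delta K+C_{\delta,N}K^{1/2}$. Together with \eqref{reg} and
\eqref{centre} we have shown that
$$
K\le C(\delta+N^{-1}+h)K+C_{\delta,N}K^{1/2},
$$
where $C$ is independent of $\delta$ and $N$. Choosing $\delta$ small and $N$
large we obtain $K\le C$ for all small $h$. This proves \eqref{hyp}.

\emph{The Lorentz force.} We claim that $h^j|\nabla^jb|\le Cm$ for $j=0,1,2$, where
$$
m=|z|+\frac h{|z_2|+h}\ \text{ near a saddle},\qquad
m=h^{1/2}\ \text{ near a centre},
$$
and $m=1$ elsewhere. Only the saddles remain to be considered. There the case
$j=0$ follows from \eqref{d1}, \eqref{d2} and $K\le C$. The other cases follow
from \eqref{loc2}, since $m\le Cm(z)$ on $\mathcal T(z)$.

By \eqref{ind} and \eqref{cell} we now have $|v\cdot\nabla b|\le Cm$ and
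$|v\cdot\nabla a|\le Chm$. The component of $b$ normal to $v$ has length
$|v\cdot\nabla a|/|v|$, and therefore
$$
|b\cdot\nabla b|\le\frac{|b|\,|v\cdot\nabla b|+|v\cdot\nabla a|\,|\nabla b|}{|v|}
\le\frac{Cm^2}{|v|}\,.
$$
Also $|b\cdot\nabla b|\le Cm^2/h$, so that
$\|b\cdot\nabla b\|^2\le C\int m^4(|v|+h)^{-2}dx$. The integrand is bounded away
from the saddles. The integral near a saddle is at most
$$
C+C\int_\R\frac{h^4\,dz_2}{(|z_2|+h)^4}\int_\R\frac{dz_1}{(|z_1|+h)^2}\le C,
$$
which proves \eqref{Lorentz}.
\end{proof}

\section{Unstable eigenvalues of the linearized system}\label{sec3}

In this section $b_h$ is any family of smooth divergence free fields satisfying
\eqref{hyp} with an admissible $\theta$. We linearize \eqref{MHD} at
\begin{equation}\label{state}
u=Rv,\qquad B=\beta R^{1/2}b_h,\qquad h=R^{-1/2},
\end{equation}
where $\beta>0$. The linearized operator in the complexification of $H\times H$
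is $R\mathcal L_h$, where
$$
\mathcal L_h\begin{pmatrix}w\\z\end{pmatrix}=
\begin{pmatrix}
\nu h^2\Delta w-P(v\cdot\nabla w+w\cdot\nabla v)
+\beta hP(b_h\cdot\nabla z+z\cdot\nabla b_h)\\
\eta h^2\Delta z-v\cdot\nabla z+z\cdot\nabla v
+\beta h(b_h\cdot\nabla w-w\cdot\nabla b_h)
\end{pmatrix}.
$$

\begin{theorem}\label{Th:index}
There are $\beta>0$ and $c>0$ such that for all small $h$ the operator
$\mathcal L_h$ has at least $ch^{-2}$ eigenvalues with real part at least $c$,
counted with algebraic multiplicities.
\end{theorem}

\subsection*{The amplitude equations}
For $\xi\in\R^2\setminus\{0\}$ let $\kappa(t,x,\xi)=\nabla_x(\xi\cdot X_{-t}x)$,
and let a dot denote $\partial_t+v\cdot\nabla$. We shall see that the amplitudes
of a wave with wave vector $\kappa/h$ satisfy
\begin{equation}\label{amp}
\begin{cases}
\dot p=-(\log|\kappa|^2)^{\textstyle\cdot}\,p-\nu|\kappa|^2p-\omega q,\\
\dot q=\omega p-\eta|\kappa|^2q,
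\end{cases}
\qquad\omega=\beta\theta\,v\cdot\kappa.
\end{equation}
The Alfv\'en frequency $\omega$ is constant along trajectories, since
$v\cdot\kappa=\xi\cdot v(X_{-t}x)$. Let $M(t,x,\xi)$ be the fundamental matrix of
\eqref{amp} that equals the identity at $t=0$.

\begin{lemma}\label{L:Hill}
There are $\beta>0$, $\Lambda>1$, $c>0$ and a nonempty open set
$\mathcal O\Subset\Sigma\times(\R^2\setminus\{0\})$ such that for all even $n\ge2$
\begin{equation}\label{trM}
\tr M(2\pi n,x,\xi)\ge\Lambda^n\mathbf 1_{\mathcal O}(x,\xi)-2e^{-c|\xi|^2},
\qquad x\in\Sigma,\ \xi\ne0.
\end{equation}
\end{lemma}

\begin{proof}
On the open set $\Sigma$ the map $X_{2\pi}$, and hence its differential, is the
identity. Therefore $\kappa$ is $2\pi$-periodic along the trajectories in $\Sigma$,
and $M(2\pi n)=M(2\pi)^n$. The matrix $M(2\pi)$ is real and
$$
\det M(2\pi)=\exp\Bigl(-(\nu+\eta)\int_0^{2\pi}|\kappa|^2dt\Bigr)\le e^{-c|\xi|^2}.
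$$
If its eigenvalues are not real, then their modulus is less than one and
$|\tr M(2\pi)^n|\le2e^{-c|\xi|^2}$. If they are real, then their $n$th powers are
positive. By continuity it suffices to find $\beta$ and one point $(x,\xi)$ at
which the spectral radius of $M(2\pi)$ is greater than one.

By Theorem~\ref{Th:Euler}\,(iii) there are $x\in\Sigma$ and $\xi$ such that
$\theta(x)\,v(x)\cdot\xi\ne0$ and $\xi\cdot\nabla v(x)\xi\ne0$. Since
$(|\kappa|^2)^{\textstyle\cdot}=-2\kappa\cdot\nabla v\,\kappa$, the positive
periodic function $\varrho(t)=|\kappa(t,X_tx,\xi)|$ is not constant. We first omit
the terms with $\nu$ and $\eta$ in \eqref{amp}. For $\omega\ne0$ the substitution
$y=\varrho q$ reduces the system to Hill's equation
$$
-\ddot y+Vy=\omega^2y,\qquad V=\ddot\varrho/\varrho.
$$
The potential $V$ is not constant, because a positive periodic solution of
$\ddot\varrho=\mathrm{const}\cdot\varrho$ is constant. The spectrum of
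$-d^2/dt^2+V$ on $\R$ begins at zero, because $\varrho$ is a positive periodic
solution at zero energy. By Borg's theorem \cite{Borg}, a smooth real periodic
potential whose spectrum has no gaps is constant. Hence there is $\omega_0>0$ with
$\omega_0^2$ inside a gap, and for $|\omega|=\omega_0$ the monodromy matrix has
spectral radius greater than one.

We now replace $\xi$ by $\varepsilon\xi$ and set
$\beta=\omega_0/(\varepsilon|\theta(x)\,v(x)\cdot\xi|)$. Then $|\omega|=\omega_0$,
the coefficient $(\log|\kappa|^2)^{\textstyle\cdot}$ is unchanged, and the omitted
terms are $O(\varepsilon^2)$. It remains to fix a small $\varepsilon$.
\end{proof}

\subsection*{The trace of the semigroup}

\begin{proof}[Proof of Theorem~\ref{Th:index}]
We take $\beta$ from Lemma~\ref{L:Hill} and set $S(t)=e^{t\mathcal L_h}$. All
constants below are independent of $h$. For a solution $(w,z)$ of the linear
problem let $E_j=\|(h\nabla)^j(w,z)\|^2$. The operator $v\cdot\nabla$ is skew
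symmetric. By \eqref{hyp} the terms containing $b_h$ are of first order in
$h\nabla$, and their coefficients stay bounded under any power of $h\nabla$.
Therefore
$$
\frac{d}{dt}E_j+E_{j+1}\le C_j(E_0+\dots+E_j),\qquad j\ge0.
$$
Multiplying by $t^j$ and arguing by induction we obtain
\begin{equation}\label{smooth}
\|S(t)\|\le e^{Ct},\qquad\|(1-h^2\Delta)^2S(t)\|\le C(t),\quad t>0.
\end{equation}
In particular, $S(t)$ is of trace class, with trace norm at most $C(t)h^{-2}$.

We claim that there are $c_1,C_1>0$ such that for every even $n\ge2$
\begin{equation}\label{trace}
\liminf_{h\to0}h^2\re\Tr S(2\pi n)\ge c_1\Lambda^n-C_1.
\end{equation}
We fix $t=2\pi n$ and compute the trace in the orthonormal basis
$$
e_k^1=\frac{(\nabla^\perp e^{ik\cdot x},\,0)}{2\pi|k|},\qquad
e_k^2=\frac{(0,\,i\nabla^\perp e^{ik\cdot x})}{2\pi|k|},\qquad
k\in\Z^2\setminus\{0\}.
$$
Let $r>0$ be small and let $0\le\zeta(\xi)\le1$ be continuous, equal to one for
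$r\le|\xi|\le1/r$ and supported in $r/2\le|\xi|\le2/r$. By \eqref{smooth} we have
$|(S(t)e_k^l,e_k^l)|\le C(t)(1+h^2|k|^2)^{-2}$, so that
\begin{equation}\label{tails}
\limsup_{h\to0}h^2\sum_{k,l}(1-\zeta(hk))\,|(S(t)e_k^l,e_k^l)|\le C(t)r^2.
\end{equation}

Now let $\xi=hk$ lie in the support of $\zeta$. We multiply $\theta$ by a cut-off
function of $\psi$ vanishing near the separatrices. This gives a smooth admissible
$\theta'$ such that $\theta'=\theta$ on $\Sigma$ and $\epsilon:=\|\theta-\theta'\|$
is as small as we please. Let $M'$ and $\mathcal L'_h$ be defined with $\theta'$
and $b'=\theta'v$ in place of $\theta$ and $b_h$. For $w=\nabla^\perp\phi$,
$z=\nabla^\perp\alpha$ the evolution equation generated by $\mathcal L'_h$ reads
\begin{equation}\label{scalar}
\aligned
(\Delta\phi)^{\textstyle\cdot}+w\cdot\nabla\Delta\psi
&=\beta h\,(b'\cdot\nabla\Delta\alpha+z\cdot\nabla J)+\nu h^2\Delta^2\phi,\\
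\dot\alpha&=\beta h\,b'\cdot\nabla\phi+\eta h^2\Delta\alpha,
\endaligned
\end{equation}
where $J=\partial_2b'_1-\partial_1b'_2$. For $0\le\tau\le t$ we substitute
$$
\phi=\frac{p\,e^{ik\cdot X_{-\tau}x}}{2\pi|k|},\qquad
\alpha=\frac{iq\,e^{ik\cdot X_{-\tau}x}}{2\pi|k|},
$$
where $(p,q)$ is the $l$th column of $M'(\tau,x,\xi)$. We denote the resulting
pair $(w,z)$ by $\tilde e(\tau)$, so that $\tilde e(0)=e_k^l$.

The terms of order $h^{-1}$ in the first equation of \eqref{scalar} and of order
$h$ in the second cancel by \eqref{amp}. The remainders are
$r_1e^{ik\cdot X_{-\tau}x}$ and $h^2r_2e^{ik\cdot X_{-\tau}x}$, with $r_1$ and
$r_2$ bounded in $C^1$. Since $|\kappa|$ is bounded below, one integration by
parts shows that the first remainder is $O(h)$ in $H^{-1}$. The second is $O(h)$
in $H^1$. Thus $\|(\partial_\tau-\mathcal L'_h)\tilde e\|=O(h)$ for fixed $t$, $r$
and $\theta'$.

The frequency $\omega$ enters \eqref{amp} skew symmetrically, so that
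$|M'|\le C(t)$ independently of $\theta'$. Hence
$\|\tilde e\|_{L_\infty}+h\|\nabla\tilde e\|_{L_\infty}\le C(t,r)+o(1)$ as
$h\to0$. For $d=b_h-b'$ we have $h^2\|\nabla d\|^2\le\|d\|\,h^2\|\Delta d\|$, and
\eqref{hyp} gives
$$
\|(\mathcal L_h-\mathcal L_h')\tilde e\|\le C(t,r)\bigl(\|d\|+h\|\nabla d\|\bigr)
\le C(t,r)\epsilon^{1/2}+o(1).
$$
By Duhamel's formula and \eqref{smooth}, a bound of the same form holds for
$\|S(t)e_k^l-\tilde e(t)\|$. Taking the scalar product with $e_k^l$ we obtain,
uniformly in $k$,
\begin{equation}\label{diag}
\biggl|\sum_{l=1}^2(S(t)e_k^l,e_k^l)-\frac1{4\pi^2}\int_{\T^2}
\tr M'(t,x,hk)\,e^{ik\cdot(X_{-t}x-x)}dx\biggr|\le C(t,r)\epsilon^{1/2}+o(1).
\end{equation}

For a continuous function $\gamma$ with compact support
$$
\lim_{h\to0}h^2\sum_k\gamma(hk)e^{ik\cdot y}=
\begin{cases}\int\gamma\,d\xi,&y\in(2\pi\Z)^2,\\0,&\text{otherwise}.\end{cases}
$$
In the second case one multiplies the sum by a nonzero factor $1-e^{iy_j}$, shifts
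the index and uses uniform continuity. We multiply the expression in \eqref{diag}
by $h^2\zeta(hk)$ and sum over $k$. By dominated convergence in $x$ and
\eqref{tails}, the left-hand side of \eqref{trace} is at least
$$
\frac1{4\pi^2}\int_{\{X_tx=x\}}\int_{\R^2}\zeta(\xi)\tr M'(t,x,\xi)\,d\xi\,dx
-C(t,r)\epsilon^{1/2}-C(t)r^2.
$$
By Theorem~\ref{Th:Euler}\,(ii) only $\Sigma$ and the eyes contribute to the
integral. In the eyes $\theta'=0$, so that $M'$ is diagonal with positive entries.
On $\Sigma$ we have $M'=M$ and \eqref{trM} applies. Letting $\epsilon\to0$ and then
$r\to0$ we obtain \eqref{trace} with $c_1=|\mathcal O|/(4\pi^2)$.

Let $\mu_j$ be the eigenvalues of $\mathcal L_h$, counted with algebraic
multiplicities. The nonzero eigenvalues of $S(2\pi)$ are $s_j=e^{2\pi\mu_j}$.
By \eqref{smooth}, Weyl's inequality and Lidskii's theorem (see \cite{Simon}),
$$
|s_j|\le C_0,\qquad\sum_j|s_j|\le C_0h^{-2},\qquad\Tr S(2\pi n)=\sum_js_j^n.
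$$
If $N_h$ is the number of indices $j$ with $|s_j|\ge\Lambda^{1/2}$, then
$$
\re\Tr S(2\pi n)\le C_0^nN_h+\Lambda^{(n-1)/2}C_0h^{-2}.
$$
We fix an even $n$ such that $c_1\Lambda^n-C_1\ge C_0\Lambda^{(n-1)/2}+2$. Then
\eqref{trace} gives $N_h\ge C_0^{-n}h^{-2}$ for all small $h$. Each of these
eigenvalues satisfies $\re\mu_j\ge(\log\Lambda)/(4\pi)$, and the proof is complete.
\end{proof}

\section{Dimension of the attractor}\label{sec4}

\subsection*{The upper bound}
The order of the next estimate is known. We include the short proof to obtain an
explicit constant that does not depend on $B_0$ or $\nu/\eta$.

\begin{theorem}\label{Th:upper}
For all $f,g\in H$ and $B_0\in\R^2$
$$
\dim_F\mathscr A\le\frac{4\sqrt6}\pi\,G.
$$
\end{theorem}

\begin{proof}
Let $y_j=(w_j,z_j)$, $j=1,\dots,m$, be orthonormal in $H\times H$, and put
$\rho=\sum|y_j|^2$ and $T=\sum\|\nabla y_j\|^2$. We derive the Lieb--Thirring
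inequality by the method of Rumin \cite{Rumin}, as was done for scalar functions
on $\T^2$ by Ilyin and Laptev \cite{IL}. There are at most $4E$ points
$k\in\Z^2$ with $0<|k|^2\le E$, see \cite{IL}. If $P_E$ is the projection onto
these modes, Bessel's inequality gives $\sum|P_Ey_j(x)|^2\le2E/\pi^2$. Hence
$$
T=\int_0^\infty\sum_j\|(1-P_E)y_j\|^2dE\ge
\int_{\T^2}\int_0^\infty\Bigl(\rho^{1/2}-\frac{\sqrt{2E}}\pi\Bigr)_+^2dE\,dx
=\frac{\pi^2}{12}\|\rho\|^2.
$$
By the same count the $j$th eigenvalue of $-\Delta$ in $H\times H$ is at least
$j/8$, so that $T\ge m^2/16$.

Let $\mathcal L$ be the linearization of \eqref{MHD} on a solution lying on
$\mathscr A$, and let $D^2=\|\nabla u\|^2+\|\nabla B\|^2$. By the energy balance
the upper limit of the time averages of $D^2$ is at most $G^2$, uniformly on
$\mathscr A$. The terms $u\cdot\nabla$ and $B\cdot\nabla$ do not contribute to
$(\mathcal Ly_j,y_j)$. The remaining nondissipative terms are bounded pointwise by
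$(\varsigma+\frac12|\rot B|)|y_j|^2$, where $\varsigma$ is the operator norm of the
symmetric part of $\nabla u$ and $\|\varsigma\|=\frac12\|\nabla u\|$. Therefore
$$
\sum_{j=1}^m(\mathcal Ly_j,y_j)\le-T+\frac{D\|\rho\|}{\sqrt2}
\le-\frac T2+\frac{3D^2}{\pi^2}\,.
$$
The sum $q(m)$ of the first $m$ global Lyapunov exponents thus satisfies
\begin{equation}\label{q}
q(m)\le-\frac{m^2}{32}+\frac{3G^2}{\pi^2}\,.
\end{equation}
The semigroup is uniformly differentiable on $\mathscr A$ \cite{T}. By \cite{ChI},
the fractal dimension does not exceed the positive zero of a concave majorant of
$q$, which in our case is $4\sqrt6\,G/\pi$.
\end{proof}

\subsection*{The lower bound}

\begin{theorem}\label{Th:lower}
There are positive constants $c$, $C$, $\beta$, depending only on $\nu/\eta$, such
that for every $R\ge C$ the estimate
$$
\dim_H\mathscr A\ge cR
$$
holds in each of the following two cases:
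\begin{itemize}
\item[(a)] $g=0$, $B_0=(\beta R^{1/2},0)$, and $f$ is a suitable smooth force with
$\|f\|\le CR$;
\item[(b)] $B_0=0$, $f=Rf_0$, $g=R^{1/2}g_0$, where $f_0,g_0\in H$ are suitable
smooth fields independent of $R$.
\end{itemize}
\end{theorem}

\begin{proof}
In case (a) we take for $b$ the field of Theorem~\ref{Th:field} with parameter
$\eta^{1/2}h$, where $h=R^{-1/2}$. It satisfies \eqref{hyp}, and we take $\beta$
from Theorem~\ref{Th:index}. By \eqref{ind} the pair \eqref{state} solves the
stationary induction equation with $g=0$. Since $P(v\cdot\nabla v)=0$, it solves
the momentum equation with
\begin{equation}\label{force}
f=-R\bigl(\nu\Delta v+\beta^2P(b\cdot\nabla b)\bigr),
\end{equation}
and $\|f\|\le CR$ by \eqref{Lorentz}.

In case (b) we take $b=\theta v$, where $\theta$ is one smooth function of $\psi$
on the whole torus, supported in the channels and equal to one on $\Sigma$. This
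field does not depend on $h$ and trivially satisfies \eqref{hyp}. It has mean value
zero, and $v\cdot\nabla b=b\cdot\nabla v$. With the corresponding $\beta$ from
Theorem~\ref{Th:index}, the pair \eqref{state} is a stationary solution for the
force \eqref{force} and $g=-\eta\beta R^{1/2}\Delta b$.

In both cases the linearized operator has at least $ch^{-2}=cR$ eigenvalues in the
open right half-plane. The attractor contains the local unstable manifold of the
stationary solution, whose dimension is the total multiplicity of such eigenvalues
\cite{BV}. This completes the proof.
\end{proof}

Taking $R=G/C$ in case (a) and using Theorem~\ref{Th:upper} we obtain \eqref{main}.

\begin{remark}
The unstable eigenvalues that we have found for $R\mathcal L_h$ have real parts of
order $R$. Their sum is of order $G^2$, so that the bound $3G^2/\pi^2$ for the sums
of the Lyapunov exponents in \eqref{q} is also of the right order.
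\end{remark}

\begin{remark}
For the solutions \eqref{state} the energy dissipation rate $\varepsilon$ is of
order $R^2$, and the Kolmogorov length $\ell=(\nu^3/\varepsilon)^{1/4}$ is of order
$h$. The dimension is therefore of order $\ell^{-2}$, which is the Landau--Lifshitz
count of the degrees of freedom. For the Navier--Stokes flow $Rv$, which has the
same order of dissipation, this count is an overestimate by \eqref{CFT}.
\end{remark}

\begin{remark}
As in \eqref{Liu}, the lower bounds hold for specially chosen forces. They cannot
hold for all forces: for $f$ proportional to $(\sin x_2,0)$, $g=0$ and $B_0=0$ the
attractor is a point \cite{CFT}. The constant $c$ in Theorem~\ref{Th:lower} is not
explicit, and we make no claim about its optimal dependence on $\nu/\eta$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BV} A.\,V. Babin and M.\,I. Vishik,
\emph{Attractors of Evolution Equations}. North-Holland, Amsterdam, 1992.

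\bibitem{Borg} G. Borg, Eine Umkehrung der Sturm--Liouvilleschen Eigenwertaufgabe.
\emph{Acta Math.} \textbf{78} (1946), 1--96.

\bibitem{ChI} V.\,V. Chepyzhov and A.\,A. Ilyin, On the fractal dimension of
invariant sets; applications to Navier--Stokes equations.
\emph{Discrete Contin. Dyn. Syst.} \textbf{10} (2004), 117--135.

\bibitem{CS} S. Childress and A.\,M. Soward, Scalar transport and alpha-effect for
a family of cat's-eye flows. \emph{J. Fluid Mech.} \textbf{205} (1989), 99--133.

\bibitem{CDG} P. Constantin, T.\,D. Drivas and D. Ginsberg, Flexibility and rigidity
in steady fluid motion. \emph{Comm. Math. Phys.} \textbf{385} (2021), 521--563.

\bibitem{CFT} P. Constantin, C. Foias and R. Temam, On the dimension of the
attractors in two-dimensional turbulence. \emph{Physica D} \textbf{30} (1988),
284--296.

\bibitem{CR} M.\,G. Crandall and P.\,H. Rabinowitz, Bifurcation from simple
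eigenvalues. \emph{J. Funct. Anal.} \textbf{8} (1971), 321--340.

\bibitem{DE} T.\,D. Drivas and T.\,M. Elgindi, Singularity formation in the
incompressible Euler equation in finite and infinite time. arXiv:2203.17221.

\bibitem{FP} A. Fannjiang and G. Papanicolaou, Convection enhanced diffusion for
periodic flows. \emph{SIAM J. Appl. Math.} \textbf{54} (1994), 333--408.

\bibitem{IL} A. Ilyin and A. Laptev, Lieb--Thirring inequalities on the sphere.
\emph{St. Petersburg Math. J.} \textbf{31} (2020), 479--493.

\bibitem{KISZ} A. Kostianko, A. Ilyin, D. Stone and S. Zelik, Multi-vortices and
lower bounds on the attractor dimensions for 2D Navier--Stokes equations.
arXiv:2507.04645.

\bibitem{LeZw} N.\,R. Lebovitz and E. Zweibel, Magnetoelliptic instabilities.
\emph{Astrophys. J.} \textbf{609} (2004), 301--312.

\bibitem{LZ} Z. Lin and C. Zeng, Inviscid dynamical structures near Couette flow.
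\emph{Arch. Ration. Mech. Anal.} \textbf{200} (2011), 1075--1097.

\bibitem{Liu} V.\,X. Liu, A sharp lower bound for the Hausdorff dimension of the
global attractors of the 2D Navier--Stokes equations.
\emph{Comm. Math. Phys.} \textbf{158} (1993), 327--339.

\bibitem{NPR} A. Novikov, G. Papanicolaou and L. Ryzhik, Boundary layers for
cellular flows at high P\'eclet numbers. \emph{Comm. Pure Appl. Math.}
\textbf{58} (2005), 867--922.

\bibitem{PA} A. Poth\'erat and T. Alboussi\`ere, Small scales and anisotropy in low
$Rm$ magnetohydrodynamic turbulence. \emph{Phys. Fluids} \textbf{15} (2003),
3170--3180.

\bibitem{RMBM} A.\,D. Rogava, S.\,M. Mahajan, G. Bodo and S. Massaglia, Swirling
astrophysical flows -- efficient amplifiers of Alfv\'en waves.
arXiv:astro-ph/0212132.

\bibitem{Rumin} M. Rumin, Balanced distribution-energy inequalities and related
entropy bounds. \emph{Duke Math. J.} \textbf{160} (2011), 567--597.

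\bibitem{ST} M. Sermange and R. Temam, Some mathematical questions related to the
MHD equations. \emph{Comm. Pure Appl. Math.} \textbf{36} (1983), 635--664.

\bibitem{Simon} B. Simon, \emph{Trace Ideals and Their Applications}, 2nd ed.
Amer. Math. Soc., Providence, RI, 2005.

\bibitem{SZ} J. Sj\"ostrand and M. Zworski, Lower bounds on the number of scattering
poles. \emph{Comm. Partial Differential Equations} \textbf{18} (1993), 847--857.

\bibitem{T} R. Temam, \emph{Infinite-Dimensional Dynamical Systems in Mechanics and
Physics}, 2nd ed. Springer, New York, 1997.

\bibitem{TY} C.\,V. Tran and X. Yu, Bounds for the number of degrees of freedom of
incompressible magnetohydrodynamic turbulence in two and three dimensions.
\emph{Phys. Rev. E} \textbf{85} (2012), 066323.

\bibitem{VF} M. Vishik and S. Friedlander, Asymptotic methods for
magnetohydrodynamic instability. \emph{Quart. Appl. Math.} \textbf{56} (1998),
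377--398.

\bibitem{Z} Ya.\,B. Zeldovich, The magnetic field in the two-dimensional motion of a
conducting turbulent liquid. \emph{Soviet Phys. JETP} \textbf{4} (1957), 460--462.

\end{thebibliography}

\end{document}
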